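\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Int}{Int}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Closing geodesics with thin tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Rifford's theorem that an orbit of the geodesic flow
of a closed manifold can be closed by a $C^1$-small conformal change of the
metric. The invariance of the Liouville measure replaces the construction of a
perturbation preserving the geodesic arcs which cross its support.
\end{abstract}

\section{Introduction}

The Closing Problem asks whether an orbit which comes back near its starting
point can be made periodic by a small change of the system. In the $C^1$
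topology, it was solved by Pugh \cite{pugh} for vector fields, and by Pugh and
Robinson \cite{pr} for Hamiltonian vector fields. Their perturbations are
supported in small regions of the phase space. No such perturbations are
available for geodesic flows, since a change of the metric near a point is felt
by the geodesics passing there in every direction. For this reason, even the
case of $C^1$-small changes of the metric, which are $C^0$-small changes of the
vector field, remained open until the work of Rifford
\cite[Theorem 3]{rifford}.

In all that follows, $M$ is a closed smooth manifold of dimension $n\geq 2$, and
$U^gM$ is the unit tangent bundle of a Riemannian metric $g$ on $M$.

\begin{theorem}[Rifford]\label{THMrifford}
Suppose that $g$ is of class $C^k$, $3\leq k\leq\infty$. For every
$(x,v)\in U^gM$ and every $\epsilon>0$, there is $f\in C^{k-1}(M)$ with
$\|f\|_{C^1}<\epsilon$ such that the metric $e^fg$ has a periodic unit speed
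geodesic whose initial condition is $\epsilon$-close to $(x,v)$ in $TM$.
\end{theorem}

This theorem was used by Bessa and Torres \cite{bt} to obtain a $C^0$ general
density theorem, and the original proof is the only one we know of. Our purpose
is to give a simpler one. It yields slightly more: the initial condition does
not move, no derivative is lost, and $C^2$ metrics are allowed.

\begin{theorem}\label{THM}
Suppose that $g$ is of class $C^k$, $2\leq k\leq\infty$. For every
$(x,v)\in U^gM$ and every $\epsilon>0$, there is $f\in C^{k}(M)$ with $f(x)=0$
and $\|f\|_{C^1}<\epsilon$ such that the geodesic of $e^fg$ with initial
condition $(x,v)$ is periodic.
\end{theorem}

As in \cite{rifford}, we start from a long geodesic whose two ends nearly match,
and we join the ends by a local perturbation. The difficulty is that the long
geodesic may cross the perturbed region many times. Rifford keeps every crossing
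arc geodesic. To do so, he makes the connecting curve transverse to these arcs
by Sard's theorem, straightens it at each intersection, and corrects the
conformal factor successively near the mutual intersections of the arcs, near
their intersections with the connecting curve, and along the arcs themselves
\cite[\S 2.3, \S 2.4, \S A.2]{rifford}.

We do none of this, and let the crossing arcs be deflected. The perturbation can
be squeezed into an arbitrarily thin tube while keeping the same $C^1$ bound.
Since the perturbed flow preserves volume, most of its orbits spend very little
time above the tube, so one of them follows the long geodesic as closely as we
wish. Two arbitrarily small gaps remain. We place them where nothing else passes
and close them by the same local perturbation.

The local perturbation is essentially the obstacle-free one of
\cite[\S 2.2]{rifford}, and rests on a formula of Figalli and Rifford
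\cite[Lemma 3.3]{fr}; what we need to notice is that its $C^1$ bound does not
depend on the width of the tube. (That an embedded arc can be made geodesic by a
conformal change is well known, see for instance \cite[Remark 5]{rademacher}.)
The volume argument is an elementary case of the $L^1$ stability of
measure-preserving flows, familiar from the theory of DiPerna and Lions
\cite{dl,cdl}. Both ingredients are proved in full below. The method gives no
control on second derivatives, so it says nothing about the $C^2$ conjecture
stated in \cite{rifford}.\\

\noindent Section \ref{Sthin} contains the two ingredients, and Section
\ref{Sproof} derives Theorem \ref{THM} from them. Two elementary lemmas are
checked in the appendix.\\

\noindent Notations: The metric $g$ of class $C^k$, $2\leq k\leq\infty$, is
fixed from now on, and $\|f\|_{C^1}:=\max|f|+\max|df|_g$. Geodesics are those of
$g$ unless another metric is named; they are of class $C^{k+1}$. A
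\emph{pregeodesic} is an immersed $C^2$ curve whose covariant acceleration is
everywhere collinear with its velocity, that is, a curve which becomes a
geodesic when parametrized by arc length. Intervals have nonempty interior, and
$I'$ stands for the closed middle third of a compact interval $I$.

\section{Connecting geodesics in thin tubes}\label{Sthin}

\subsection{Statement of the result}

Let us call a unit speed geodesic $\sigma:I\to M$, defined on a compact
interval, \emph{short} if it lies in a smooth chart whose first coordinate has
positive derivative along $\sigma$. Every unit speed geodesic is short on small
intervals around any given time.

\begin{proposition}\label{PROPconnect}
Let $\sigma:I\to M$ be a short geodesic, $W$ an open neighborhood of
$\sigma(I')$, and $\epsilon>0$. If two geodesics $\alpha,\beta:I\to M$ are
sufficiently $C^1$-close to $\sigma$, then there are a $C^{k+1}$ embedding
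$c:I\to M$ and a sequence of functions $f_j\in C^k(M)$ such that:
\begin{itemize}
\item[(i)] $c=\alpha$ to the left of $I'$, $c=\beta$ to the right of $I'$,
$c=\sigma$ near the midpoint of $I$, and $c(I')\subset W$;
\item[(ii)] for every $j$, $f_j$ vanishes along $c$, and $c$ is a pregeodesic of
$e^{f_j}g$;
\item[(iii)] for every $j$, $\Supp(f_j)\subset W$ and $\|f_j\|_{C^1}<\epsilon$;
\item[(iv)] $f_j\to0$ uniformly, and any neighborhood of $c(I')$ contains
$\Supp(f_j)$ for all large $j$.
\end{itemize}
\end{proposition}

We prove this in Section \ref{SECconnect}. In Section \ref{SECvolume}, we
examine the effect of such a sequence on the other geodesics.

\subsection{Construction of the conformal factors}\label{SECconnect}

We may assume that $I=[-3\tau,3\tau]$, so that $I'=[-\tau,\tau]$. We work in a
chart in which $\sigma$ is short, with coordinate vectors $e_1,\ldots,e_n$, and
fix a compact neighborhood $N$ of $\sigma(I)$ in this chart. Take a smooth
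function $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,\tau/2]$ and to $1$ on
$[\tau,+\infty)$, and set
$$
c(t):=\sigma(t)+\psi(-t)\bigl(\alpha(t)-\sigma(t)\bigr)
+\psi(t)\bigl(\beta(t)-\sigma(t)\bigr)\qquad\forall t\in I.
$$
If $\alpha$ and $\beta$ tend to $\sigma$ in $C^1$, then they do so in $C^2$ by
the geodesic equation, and hence so does $c$. Thus, for $\alpha,\beta$ close to
$\sigma$, the curve $c$ lies in the interior of $N$, satisfies (i), and its
first coordinate has positive derivative. Its curvature vector
$$
\kappa:=|\dot c|_g^{-2}\,\bigl(\nabla_{\dot c}\dot c\bigr)^{\perp},
$$
where $\perp$ denotes the component $g$-orthogonal to $\dot c$, is of class
$C^{k-1}$, vanishes outside $I'$, and tends uniformly to $0$ as
$\alpha,\beta\to\sigma$.

The Levi-Civita connection $\widetilde\nabla$ of a metric $e^fg$ satisfies
$$
\widetilde\nabla_{\dot c}\dot c=\nabla_{\dot c}\dot c+df(\dot c)\,\dot c
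-\tfrac12|\dot c|_g^2\operatorname{grad}_gf.
$$
Therefore $c$ is a pregeodesic of $e^fg$ as soon as
\begin{equation}\label{gradient}
df=2g(\kappa,\cdot)\quad\mbox{along }c.
\end{equation}
We solve this equation with the following lemma, proved in Appendix
\ref{APPcutoff}.

\begin{lemma}\label{LEMcutoff}
Let $a_2,\ldots,a_n:\R\to[-\delta,\delta]$ be $C^{k-1}$ functions vanishing
outside $[-\tau,\tau]$. For every $\mu>0$, there is a $C^k$ function $F_\mu$ of
$(t,z)=(t,z_2,\ldots,z_n)\in\R^n$ such that:
\begin{itemize}
\item[(i)] $\Supp(F_\mu)\subset Q_\mu:=\{|t|\leq\tau+\mu,\ |z|\leq\mu\}$;
\item[(ii)] $F_\mu(t,0)=0$ and $dF_\mu(t,0)=\sum_{i=2}^na_i(t)\,dz_i$ for every
$t$;
\item[(iii)] $|F_\mu|\leq K\delta\mu$ and $|dF_\mu|\leq K\delta$, where $K$
depends only on $n$.
\end{itemize}
\end{lemma}

Apply the lemma to the functions $a_i:=2g(\kappa,e_i)$, extended by zero, with
$\delta:=\max_{i,t}|a_i(t)|$. The map $\Phi(t,z):=c(t)+(0,z)$ is a $C^{k+1}$
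diffeomorphism from $I\times\R^{n-1}$ onto a slab of $\R^n$, and $d\Phi^{-1}$ is
bounded uniformly for $\alpha,\beta$ close to $\sigma$. Choose numbers
$0<\mu_j<\min\{1,\tau\}$ tending to $0$, so small that
$\Phi(Q_{\mu_j})\subset W\cap N$, and let $f_j:=F_{\mu_j}\circ\Phi^{-1}$,
extended by zero to $M$.

Each $f_j$ vanishes along $c$ and satisfies (\ref{gradient}), since the two
sides agree on the basis $\dot c,e_2,\ldots,e_n$. This gives assertion (ii) of
the proposition. Assertion (iv) holds because $\mu_j\to0$. Finally,
$\|f_j\|_{C^1}\leq C\delta$ with $C$ independent of $j$, $\alpha$ and $\beta$,
while $\delta\to0$ as $\alpha,\beta\to\sigma$. This gives (iii) and proves
Proposition \ref{PROPconnect}.

\subsection{A remark about volume}\label{SECvolume}

The next lemma takes the place of the whole treatment of obstacles. Note that it
does not prescribe the initial condition of $\gamma_j$.

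\begin{lemma}\label{LEMvolume}
Let $f_j\in C^2(M)$ be such that $f_j\to0$ uniformly and
$\int_M|df_j|_g\,d\mathrm{vol}_g\to0$. Then every unit speed geodesic
$\gamma:[0,T]\to M$ of $g$ is the $C^1$ limit of a sequence
$\gamma_j:[0,T]\to M$, where $\gamma_j$ is a geodesic of $e^{f_j}g$.
\end{lemma}

\begin{proof}
The geodesics of $g$ and of $e^{f_j}g$ are the projections of the orbits of the
Hamiltonian vector fields $X$ and $X_j$ on $T^*M$ associated with
$H:=\frac12|p|_g^2$ and with $e^{-f_j}H$. These fields are of class $C^1$, and
their flows all preserve the same measure, the symplectic volume $m$. Embed
$T^*M$ in a Euclidean space. On the compact set $D:=\{H\leq2\}$, the field $X$
is then a Lipschitz map, with constant $\Lambda$ say. In canonical coordinates
we have $X_j=e^{-f_j}\bigl(X+(0,H\,df_j)\bigr)$, so that
$|X_j-X|\leq C(|f_j|+|df_j|_g)$ on $D$. As $m|_D$ projects to a multiple of
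$\mathrm{vol}_g$, it follows that
$$
\eta_j:=\int_D|X_j-X|\,dm\longrightarrow0.
$$

Let $\xi$ be the orbit of $X$ above $\gamma$, on which $H=1/2$, and let
$\phi^j_t$ be the flow of $X_j$. For $r>0$, consider the nonempty open set
$$
B_r:=\bigl\{\zeta\in T^*M\ \big|\ |\zeta-\xi(0)|<r,\ H(\zeta)<1\bigr\}.
$$
Discarding finitely many $j$, we may assume that $e^{2\max|f_j|}\leq2$. Since
$\phi_t^j$ preserves $e^{-f_j}H$, we then have $\phi^j_t(B_r)\subset D$ for all
$t$. By the invariance of $m$ and Fubini's theorem, the function
$$
E_j(\zeta):=\int_0^T|X_j-X|\bigl(\phi^j_t(\zeta)\bigr)\,dt
$$
satisfies $\int_{B_r}E_j\,dm\leq T\eta_j$. Hence there is $\zeta\in B_r$ with
$E_j(\zeta)\leq T\eta_j/m(B_r)$. For every $t\in[0,T]$,
$$
|\phi^j_t(\zeta)-\xi(t)|\leq r+E_j(\zeta)
+\Lambda\int_0^t|\phi^j_s(\zeta)-\xi(s)|\,ds,
$$
and Gronwall's lemma gives
$$
\max_{t\in[0,T]}|\phi^j_t(\zeta)-\xi(t)|
\leq e^{\Lambda T}\left(r+\frac{T\eta_j}{m(B_r)}\right).
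$$
Taking $r=r_j\to0$ so slowly that $\eta_j/m(B_{r_j})\to0$, we obtain orbits
$(\gamma_j,p_j)$ of $X_j$ converging uniformly to $\xi$ on $[0,T]$. The
velocities converge too, because $g(\dot\gamma_j,\cdot)=e^{-f_j}p_j$.
\end{proof}

\section{Proof of Theorem \ref{THM}}\label{Sproof}

\noindent Step 1: Joining the ends of a recurrent geodesic. Let $\sigma$ be the
geodesic with initial condition $(x,v)$, restricted to an interval
$I=[-3\tau,3\tau]$ on which it is short. The geodesic flow preserves the
Liouville measure on $U^gM$, which is finite and has full support. By
Poincar\'e recurrence, there are a unit speed geodesic $\gamma:\R\to M$ and a
time $T>6\tau$ such that
$$
\alpha:=\gamma(T+\cdot)|_I\quad\mbox{and}\quad\beta:=\gamma|_I
$$
are as $C^1$-close to $\sigma$ as we wish. If $\gamma$ happens to be periodic,
we take for $T$ its least period; then $\alpha=\beta$, and $T>6\tau$ still holds
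because $\beta$ is injective. In either case, $(\gamma,\dot\gamma)$ is injective
on $[\tau,T-\tau]$.

Proposition \ref{PROPconnect}, applied with $W=M$ and $\epsilon/3$, provides an
arc $c:I\to M$ and functions $f_j$. Setting $c:=\gamma$ on $[\tau,T-\tau]$
extends this arc to a closed curve $c:S\to M$, where $S:=\R/T\Z$.\\

\noindent Step 2: Choosing two places where nothing else passes. We use the
following standard fact, proved in Appendix \ref{APPfinite}.

\begin{lemma}\label{LEMfinite}
If $\gamma:[a,b]\to M$ is a unit speed geodesic and $(\gamma,\dot\gamma)$ is
injective, then $\gamma(s)=\gamma(t)$ for only finitely many pairs $s<t$.
\end{lemma}

Suppose that $t\in I\setminus I'$ and $c(s)=c(t)$ for some $s\neq t$ in $S$.
Then $s\notin I$, since $c|_I$ is injective, so both $s$ and $t$ belong to
$[\tau,T-\tau]$ modulo $T$. By Lemma \ref{LEMfinite}, there are only finitely
many such $t$. Choose compact intervals
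$$
J_1\subset(\tau,3\tau)\quad\mbox{and}\quad J_2\subset(T-3\tau,T-\tau)
$$
which contain none of them and on which $\gamma$ is short. For $i=1,2$, the set
$\gamma(J_i)=c(J_i)$ is then disjoint from $c(S\setminus J_i)$. Consequently,
$\gamma(J_1')$ and $\gamma(J_2')$ have open neighborhoods $W_1$ and $W_2$ such
that
\begin{equation}\label{free}
W_1\cap W_2=\emptyset\quad\mbox{and}\quad
\overline{W_i}\cap c(S\setminus\Int J_i)=\emptyset\qquad(i=1,2).
\end{equation}
None of these choices depends on $j$.\\

\noindent Step 3: Replacing the long geodesic. Since $n\geq2$, the compact arc
$c(I')$ has zero volume. By assertions (iii) and (iv) of Proposition
\ref{PROPconnect}, Lemma \ref{LEMvolume} therefore applies to the sequence
$f_j$. We get geodesics $\gamma_j$ of $e^{f_j}g$ converging to $\gamma$ in $C^1$
on $[0,T]$. For all large $j$ and for $i=1,2$:
\begin{itemize}
\item[(a)] $\Supp(f_j)$ is disjoint from
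$Z_i:=W_i\cup\gamma(J_i)\cup\gamma_j(J_i)$;
\item[(b)] $\gamma_j(t)\notin W_i$ for every $t\in[\tau,T-\tau]\setminus J_i$.
\end{itemize}
Indeed, (a) holds by assertion (iv), because the compact sets $c(I')$ and
$\overline{W_i}\cup\gamma(J_i)$ are disjoint, and (b) follows from (\ref{free}).
By (a), the restriction of $\gamma_j$ to $J_i$ is a geodesic of $g$ itself.\\

\noindent Step 4: Closing the two gaps. Fix $j$ so large that (a) and (b) hold
and that Proposition \ref{PROPconnect} applies, with $\epsilon/3$, to both sets
of data
$$
(\sigma,W,\alpha,\beta)=
\bigl(\gamma|_{J_1},W_1,\gamma|_{J_1},\gamma_j|_{J_1}\bigr)
\quad\mbox{and}\quad
\bigl(\gamma|_{J_2},W_2,\gamma_j|_{J_2},\gamma|_{J_2}\bigr).
$$
We obtain an arc $c_1:J_1\to Z_1$ leading from $\gamma$ to $\gamma_j$, and an
arc $c_2:J_2\to Z_2$ leading back from $\gamma_j$ to $\gamma$. Keeping one
function from each sequence, we also obtain $h_1,h_2\in C^k(M)$ such that
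$\Supp(h_i)\subset W_i$, $\|h_i\|_{C^1}<\epsilon/3$, and $c_i$ is a pregeodesic
of $e^{h_i}g$.

The set $S\setminus(J_1\cup J_2)$ consists of an arc $A\subset I$ containing
$0$ and an arc $B\subset[\tau,T-\tau]$. Define
$$
f:=f_j+h_1+h_2,\qquad
\tilde c:=\begin{cases}
c&\mbox{on }A,\\
c_1&\mbox{on }J_1,\\
\gamma_j&\mbox{on }B,\\
c_2&\mbox{on }J_2.
\end{cases}
$$
Then $f\in C^k(M)$ and $\|f\|_{C^1}<\epsilon$. Near each of the four junctions,
$\tilde c$ coincides with $\gamma$ or with $\gamma_j$, so it is a $C^{k+1}$
immersion of the circle $S$. It is a pregeodesic of $e^fg$, for the following
reasons.
\begin{itemize}
\item[-] On $A\cup B$, it is a pregeodesic of $e^{f_j}g$, and it avoids
$W_1\cup W_2$ by (\ref{free}) and (b). Hence $f=f_j$ near this part of the
curve.
\item[-] On $J_1$, it is a pregeodesic of $e^{h_1}g$ and lies in $Z_1$. This set
misses $\Supp(f_j)$ by (a), and misses $W_2$ by (\ref{free}) and (b). Hence
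$f=h_1$ near this part of the curve. The case of $J_2$ is symmetric.
\end{itemize}
Finally, near $t=0$ the curve $\tilde c$ coincides with the geodesic $\sigma$ of
Step 1, and $f(x)=f_j(c(0))=0$. Parametrized by arc length, $\tilde c$ is thus a
periodic geodesic of $e^fg$ with initial condition $(x,v)$. \qed

\appendix

\section{Proof of Lemmas \ref{LEMcutoff} and \ref{LEMfinite}}

\subsection{Proof of Lemma \ref{LEMcutoff}}\label{APPcutoff}

Following \cite{fr}, set
$$
F(t,z):=\sum_{i=2}^n\int_t^{t+z_i}a_i(s)\,ds.
$$
This function is of class $C^k$, as are the primitives of the $a_i$. It vanishes
when $z=0$ and when $|t|\geq\tau+|z|$, and
$$
dF=\sum_{i=2}^n\bigl(a_i(t+z_i)-a_i(t)\bigr)\,dt+\sum_{i=2}^na_i(t+z_i)\,dz_i.
$$
Moreover $|F|\leq n\delta|z|$ and $|dF|\leq3n\delta$. Let
$\chi:\R^{n-1}\to[0,1]$ be smooth, supported in the unit ball and equal to $1$
near the origin. Then $F_\mu(t,z):=\chi(z/\mu)F(t,z)$ satisfies (i) and (ii).
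Since $|z|\leq\mu$ on its support, we have
$$
|F_\mu|\leq n\delta\mu\quad\mbox{and}\quad
|dF_\mu|\leq3n\delta+\frac{\max|d\chi|}{\mu}\,n\delta\mu,
$$
which is (iii). \qed

\subsection{Proof of Lemma \ref{LEMfinite}}\label{APPfinite}

Let $s<t$ with $\gamma(s)=\gamma(t)$. The unit vectors $\dot\gamma(s)$ and
$\dot\gamma(t)$ are distinct by assumption. They are not opposite either:
otherwise $\gamma(s+u)=\gamma(t-u)$ for $u\in[0,t-s]$ by uniqueness of
geodesics, and $\dot\gamma$ would vanish at $(s+t)/2$. So they are linearly
independent. In a chart, the map $(s',t')\mapsto\gamma(s')-\gamma(t')$ is then
an immersion near $(s,t)$, and $(s,t)$ is an isolated zero of it. Since $\gamma$
is locally injective, the pairs under consideration do not accumulate on the
diagonal. They form a compact discrete set, which is finite. \qed

\begin{thebibliography}{9}

\bibitem{bt}
M.~Bessa and M.~J.~Torres.
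The $C^0$ general density theorem for geodesic flows.
\emph{C. R. Math. Acad. Sci. Paris}, 353(6):545--549, 2015.

\bibitem{cdl}
G.~Crippa and C.~De~Lellis.
Estimates and regularity results for the DiPerna--Lions flow.
\emph{J. Reine Angew. Math.}, 616:15--46, 2008.

\bibitem{dl}
R.~J.~DiPerna and P.-L.~Lions.
Ordinary differential equations, transport theory and Sobolev spaces.
\emph{Invent. Math.}, 98(3):511--547, 1989.

\bibitem{fr}
A.~Figalli and L.~Rifford.
Closing Aubry sets I.
\emph{Comm. Pure Appl. Math.}, 68(2):210--285, 2015.

\bibitem{pugh}
C.~C.~Pugh.
The closing lemma.
\emph{Amer. J. Math.}, 89:956--1009, 1967.

\bibitem{pr}
C.~C.~Pugh and C.~Robinson.
The $C^1$ closing lemma, including Hamiltonians.
\emph{Ergodic Theory Dynam. Systems}, 3(2):261--313, 1983.

\bibitem{rademacher}
H.-B.~Rademacher.
Periodic orbits of reversible Lagrangian systems without self-intersections and
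Ma\~n\'e genericity.
Preprint, arXiv:2602.17833, 2026.

\bibitem{rifford}
L.~Rifford.
Closing geodesics in $C^1$ topology.
\emph{J. Differential Geom.}, 91(3):361--381, 2012. arXiv:1305.6058.

\end{thebibliography}

\end{document}
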